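# Joint and one-sided spectra of operator extensions to free Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glück and Krokor determined the spectrum of the lattice homomorphism $\overline T$ that a bounded operator $T$ induces on the free complex Banach lattice. We extend their theorem to arbitrary commuting tuples and to all free $p$-convex Banach lattices. We compute the joint approximate point, surjectivity, commutant and bicommutant spectra, and show that the first two coincide with their essential versions. The one-sided and essential formulas are new even for one operator and $p=1$.

## 1. Introduction and results

Let $E\ne\{0\}$ be a complex Banach space with dual $E'$, and let $1\le p\le\infty$, with conjugate exponent $p'$. We identify an operator $u:E\to\ell_p^k$ with its coordinates $u_1,\dots,u_k\in E'$. For a positively homogeneous $f:E'\to\mathbb C$ put $f(u)=(f(u_j))_j$ and
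$$\|f\|=\sup\{\|f(u)\|_p:\ k\ge1,\ u:E\to\ell_p^k,\ \|u\|\le1\}.$$
Let $\delta_x(x')=x'(x)$, and let $V$ be the real vector lattice generated by the functions $\operatorname{Re}\delta_x$, $x\in E$. The closure $X$ of $V+iV$ in this norm is the *free $p$-convex complex Banach lattice* over $E$ [1, §3]. For $p=1$ it is $\mathrm{FBL}_{\mathbb C}[E]$. Every $T\in\mathcal L(E)$ induces a lattice homomorphism $\overline Tf=f\circ T'$ on $X$, with $\|\overline T\|=\|T\|$.

We write $\mathbb T$ for the unit circle, $\mathbb D$ for the *closed* unit disc, $\operatorname{cl}$ for closure, and $\mathbb N=\{0,1,\dots\}$.

### Previous results

De Hevia and Tradacete [1] began the spectral theory of $\overline T$ for $p=1$. They proved $\sigma_{ap}(T)\subset\sigma_{ap}(\overline T)$ and $r(\overline T)=r(T)$. Over the reals, Oikhberg, Taylor, Tradacete and Troitsky [5, §3] characterized when $\overline T$ is surjective and when it is bounded below.

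The strongest previous result is the determination of $\sigma(\overline T)$, for one operator and $p=1$, by Glück and Krokor [2, Theorem 10.4]. For $r(T)=1$ it says the following.

- If a positive power of $T$ is a projection, then $\sigma(\overline T)\setminus\{0\}$ is the group generated by $\sigma(T)\setminus\{0\}$.
- Otherwise $\sigma(\overline T)$ is given by Corollary 2(c) below.

They also showed that $\sigma_{ap}(\overline T)$ contains the annulus between any two nonzero approximate eigenvalues of $T$ of different moduli [2, Remark 9.3]. I know of no previous determination of the one-sided, essential or joint spectra.

### The main theorem

For a commuting tuple $W=(W_1,\dots,W_d)$ on a Banach space $Y$, a point $\lambda\in\mathbb C^d$ belongs to:

- $\sigma_{ap}(W)$ if the map $y\mapsto((W_i-\lambda_i)y)_i$ is not bounded below, and $\sigma_{ap,e}(W)$ if this map is not upper semi-Fredholm;
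- $\sigma_{su}(W)$ if $\sum_i(W_i-\lambda_i)Y\ne Y$, and $\sigma_{su,e}(W)$ if this sum has infinite codimension;
- $\sigma_c(W)$, respectively $\sigma_{cc}(W)$, if $\sum_iB_i(W_i-\lambda_i)=I$ has no solution in the commutant, respectively the bicommutant, of $W$.

By duality, $\sigma_{su}(W)=\sigma_{ap}(W')$ and $\sigma_{su,e}(W)=\sigma_{ap,e}(W')$. The Taylor spectrum satisfies [9]
$$\sigma_{ap}\cup\sigma_{su}\subset\sigma_{\rm Tay}\subset\sigma_c\subset\sigma_{cc}.\tag{1}$$
For $d=1$ all four sets in (1) equal the usual spectrum.

Let $T=(T_1,\dots,T_d)$ be a commuting tuple on $E$. We use multi-indices $a,b\in\mathbb N^d$, with $0^0=1$. For $C>0$, write $T^a\prec_CT^b$ if for every $k$ and every $u:E\to\ell_p^k$ there is $v:E\to\ell_p^k$ with
$$uT^a=vT^b,\qquad\|v\|\le C\|u\|.$$
This implies $\|T^ax\|\le C\|T^bx\|$ for all $x$. The converse holds if $p=\infty$, by Hahn–Banach, or if $E$ is a Hilbert space, by orthogonal projection.

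Consider the following conditions on $\lambda\in\mathbb C^d$.

- **(P)** $\lambda^a=c\lambda^b$ whenever $T^a=cT^b$ with $c\ge0$.
- **(D)** $|\lambda^a|\le C|\lambda^b|$ whenever $T^a\prec_CT^b$.
- **(D₀)** $|\lambda^a|\le C|\lambda^b|$ whenever $T^a\prec_CT^b$ and $T^aE\subset\operatorname{cl}T^bE$.
- **(Q)** There is $\mu\in\sigma_{su}(T)$ such that $|\lambda^a\mu^b|\le|\lambda^b\mu^a|$ whenever $T^aE\subset\operatorname{cl}T^bE$.

**Theorem 1.** *Let $T$ be any commuting $d$-tuple on $E$, let $1\le p\le\infty$, and let $S=(\overline{T_1},\dots,\overline{T_d})$. Then:*

**(a)** $\sigma_{ap}(S)=\sigma_{ap,e}(S)=\{\lambda:\text{(P) and (D) hold}\}$.

**(b)** $\sigma_{su}(S)=\sigma_{su,e}(S)=\{\lambda:\text{(P) and (Q) hold}\}$.

**(c)** $\sigma_c(S)=\sigma_{cc}(S)=\{\lambda:\text{(P) and (D}_0\text{) hold}\}$.

**(d)** *If each $T_i'$ has finite ascent, then $\sigma_{\rm Tay}(S)=\sigma_{ap}(S)=\sigma_{cc}(S)$.*

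Recall that an operator has finite *ascent* if the kernels of its powers stabilize, and finite *descent* if their ranges do. Part (d) covers all commuting matrices and all commuting operators with dense ranges. For $d\ge2$ and without its hypothesis, we locate the Taylor spectrum only through (1).

The theorem of Glück and Krokor is the case $d=p=1$ of (c). Our proof does not use it.

### Explicit forms

For one operator $T$, let $R_p$ be the operator $u\mapsto uT$ on $\mathcal L(E,\ell_p)$. For a compact set $K\subset\mathbb D$ that meets $\mathbb T$, put
$$\operatorname{ann}K=(K\cap\{0\})\cup\Big\{\lambda:\inf_{\mu\in K\setminus\{0\}}|\mu|\le|\lambda|\le1\Big\}.$$
If $r(T)=0$, all the spectra equal $\{0\}$, so we normalize $r(T)=1$.

**Corollary 2.** *Let $r(T)=1$, and suppose that no positive power of $T$ is a projection.*

**(a)** *$\sigma_{su}(\overline T)=\mathbb T\cdot\sigma_{su}(T)$ if $T'$ has finite ascent. Otherwise $\sigma_{su}(\overline T)=\mathbb D$.*

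**(b)** *$\sigma_{ap}(\overline T)=\operatorname{ann}\sigma_{su}(R_p)$ if $R_p$ has finite descent. Otherwise $\sigma_{ap}(\overline T)=\mathbb D$. If $p=\infty$ or $E$ is a Hilbert space, $R_p$ may be replaced by $T'$.*

**(c)** *$\sigma(\overline T)=\operatorname{ann}\sigma(T)$ if $0$ is a regular point or a pole of the resolvent of $T$. Otherwise $\sigma(\overline T)=\mathbb D$.*

*If instead a positive power of $T$ is a projection, all three spectra equal the union of $\sigma(T)\cap\{0\}$ and the group generated by $\sigma(T)\setminus\{0\}$.*

*In all cases, $\lambda-\overline T$ is upper semi-Fredholm only if it is bounded below, lower semi-Fredholm only if it is surjective, and Fredholm only if it is invertible.*

**Corollary 3.** *Let $T_1,\dots,T_d$ be commuting and invertible, and put*
$$G=\{\zeta\in\mathbb T^d:\ \zeta^n=1\text{ for all }n\in\mathbb Z^d\text{ with }T^n\in(0,\infty)I\}.$$
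*Then, with coordinatewise operations,*
$$\sigma_{su}(S)=G\cdot|\sigma_{su}(T)|,\qquad\sigma_{\rm Tay}(S)=G\cdot\exp\big(\operatorname{conv}\log|\sigma_{\rm Tay}(T)|\big).$$

Section 7 shows that $\sigma_{ap}(\overline T)$, unlike $\sigma(\overline T)$ and $\sigma_{su}(\overline T)$, can depend on $p$.

## 2. Preliminaries

Every $f\in X$ is norm continuous on $E'$, and
$$\|f(u)\|_p\le\|f\|\|u\|,\qquad(S^nf)(u)=f(uT^n).$$
Consequently
$$T^a\prec_CT^b\ \Longrightarrow\ \|S^af\|\le C\|S^bf\|\quad(f\in X).\tag{2}$$
The closed sublattice $\operatorname{cl}S^bX$ contains $\delta_x$ for all $x\in\operatorname{cl}T^bE$. Hence
$$T^aE\subset\operatorname{cl}T^bE\ \Longrightarrow\ S^aX\subset\operatorname{cl}S^bX.\tag{3}$$

By the Banach lattice functional calculus (see [2, §5]), $X$ is closed under pointwise application of continuous positively homogeneous functions of finitely many variables. In particular, for $h\in X$ and $g\in X_+$, it contains the truncation
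$$\operatorname{tr}(h,g)=h\min(1,g/|h|),$$
taken to be $0$ where $h=0$. Truncation is pointwise $1$-Lipschitz in $h$ and commutes with $S^n$.

For $\phi\in X'$ we write $\phi B=\phi\circ B$. The modulus of $\phi$ is given by $|\phi|(f)=\sup_{|h|\le f}|\phi(h)|$ for $f\ge0$.

For a finitely supported sequence $\mathbf x=(x_j)$ in $E$ put
$$[\mathbf x]=\Big(\sum_j|\delta_{x_j}|^p\Big)^{1/p}\in X,\qquad\|\mathbf x\|=\Big(\sum_j\|x_j\|^p\Big)^{1/p},$$
with maxima if $p=\infty$. The definition of the norm gives $\|[\mathbf x]\|\le\|\mathbf x\|$.

**Lemma 4.** *Every positive $\psi\in X'$ satisfies $\|\psi\|\le2\sup_{\|\mathbf x\|\le1}\psi([\mathbf x])$.*

*Proof.* It suffices to dominate each $f\in V_+$ with $\|f\|<1$ by some $[\mathbf x]$ with $\|\mathbf x\|\le2$.

Let $p<\infty$. The real free $p$-convex norm on $V$ is defined like our norm, with the constraint $\|\operatorname{Re}u\|\le1$ in place of $\|u\|\le1$. Since $\|u\|\le2\|\operatorname{Re}u\|$, this norm of $f$ is less than $2$. By [6, Lemma 4.2], it equals
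$$\inf\Big\{\|\mathbf x\|:\ f\le\Big(\sum_j|\operatorname{Re}\delta_{x_j}|^p\Big)^{1/p}\Big\}.$$
This gives the required $\mathbf x$.

Let $p=\infty$. The value $f(x')$ depends only on the restriction of $x'$ to some finite-dimensional subspace $E_0$. Hahn–Banach gives $f(x')\le\|x'|_{E_0}\|\le2\max_j|x'(x_j)|$, where $(x_j)$ is a finite $\frac12$-net in the unit sphere of $E_0$. ∎

## 3. The conditions are necessary

The bicommutant of $S$ is a commutative unital Banach algebra. So every $\lambda\in\sigma_{cc}(S)$ is the value at $S$ of one of its characters.

**Condition (P).** If $T^a=cT^b$ with $c\ge0$, then $S^a=cS^b$ by positive homogeneity. Thus (P) holds on $\sigma_{cc}(S)$, and hence on all the spectra.

**Condition (D).** For $\lambda\in\sigma_{ap}(S)$, apply (2) to approximate eigenvectors.

**Condition (D₀).** Let $\lambda\in\sigma_{cc}(S)$, and suppose that $T^a\prec_CT^b$ and $T^aE\subset\operatorname{cl}T^bE$. By (2) and (3), the rule $BS^bf=S^af$ defines an operator $B$ on $X_b=\operatorname{cl}S^bX$ with $\|B\|\le C$.

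Every operator commuting with $S$ leaves $X_b$ invariant and commutes there with $B$. Hence $B^kS^a$, viewed as an operator on $X$, lies in the bicommutant of $S$. Moreover $S^{kb}B^kS^a=S^{(k+1)a}$. Applying a character gives
$$|\lambda^a|^{k+1}\le(C|\lambda^b|)^k\|S^a\|.$$
Taking $k$-th roots and letting $k\to\infty$ yields $|\lambda^a|\le C|\lambda^b|$.

**Condition (Q).** We first show that $T^aE\subset\operatorname{cl}T^bE$ implies
$$|\phi S^a|(S^bf)\le|\phi S^b|(S^af)\qquad(\phi\in X',\ f\in X_+).\tag{4}$$
Let $|h|\le S^bf$. By (3), $S^ah=\lim_kS^bh_k$ for some $h_k\in X$. Then
$$S^b\operatorname{tr}(h_k,S^af)=\operatorname{tr}(S^bh_k,S^{a+b}f)\longrightarrow\operatorname{tr}(S^ah,S^{a+b}f)=S^ah.$$
So $|\phi(S^ah)|\le|\phi S^b|(S^af)$. Taking the supremum over $h$ proves (4).

Now let $\lambda\in\sigma_{su}(S)=\sigma_{ap}(S')$. The operators $U_t=\overline{\exp(t\cdot T)}$, $t\in\mathbb C^d$, form a group of lattice automorphisms commuting with $S$.

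We use the projection property [8]: a joint approximate eigenvalue of a commuting family extends to a joint approximate eigenvalue of any larger commuting family. (For infinite families this follows from the finite case by compactness.) It gives a function $\chi:\mathbb C^d\to\mathbb C$ and a net of unit vectors $\phi_\nu\in X'$ with
$$\|\phi_\nu S_i-\lambda_i\phi_\nu\|\to0,\qquad\|\phi_\nu U_t-\chi(t)\phi_\nu\|\to0$$
for all $i$ and $t$. Then $\chi(0)=1$, $\chi(t+t')=\chi(t)\chi(t')$ and $|\chi(t)|\le\|e^{t\cdot T}\|$. So $\log|\chi|$ is additive and locally bounded above, hence real linear. Thus $|\chi(t)|=|e^{t\cdot\mu}|$ for some $\mu\in\mathbb C^d$.

Let $Y$ be the space of families $\mathbf x=(\mathbf x_\nu)$ of finitely supported sequences in $E$ with $\sup_\nu\|\mathbf x_\nu\|<\infty$. Operators on $E$ act termwise on $Y$. Along an ultrafilter refining the order filter of the net, put
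$$q(\mathbf x)=\lim_\nu|\phi_\nu|([\mathbf x_\nu]).$$
This is a seminorm with $q(\mathbf x)\le\sup_\nu\|\mathbf x_\nu\|$, and $q\ne0$ by Lemma 4. Since $U_t$ is a lattice automorphism, $|\phi_\nu U_t|=|\phi_\nu|U_t$. Therefore
$$q(e^{t\cdot T}\mathbf x)=|e^{t\cdot\mu}|\,q(\mathbf x).$$
So the entire function $z\mapsto e^{z(T_i-\mu_i)}\mathbf x$, with values in the normed space $(Y/\ker q,q)$, is bounded. By Liouville's theorem its derivative at $0$ vanishes:
$$q((T_i-\mu_i)\mathbf x)=0\qquad(\mathbf x\in Y,\ 1\le i\le d).\tag{5}$$

If $\mu\notin\sigma_{su}(T)$, the open mapping theorem gives $Y=\sum_i(T_i-\mu_i)Y$, and (5) forces $q=0$. Hence $\mu\in\sigma_{su}(T)$.

By (5), $q(T^n\mathbf x)=|\mu^n|q(\mathbf x)$ for all $n$. If $T^aE\subset\operatorname{cl}T^bE$, apply (4) to $\phi_\nu$ and $[\mathbf x_\nu]$ and pass to the limit. This gives $|\lambda^a\mu^b|q(\mathbf x)\le|\lambda^b\mu^a|q(\mathbf x)$, which proves (Q).

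## 4. Three lemmas

By a *seminorm in $X$* we mean an element of $X$ that is a seminorm on $E'$. The first lemma shows that seminorms detect the relation $\prec_C$. It is a variant of [5, Theorem 3.7], with test functions of the kind used in Pisier's extension theorem for regular operators [7].

**Lemma 5.** *If $T^a\prec_CT^b$ fails, there is a seminorm $s\in X$ with $\|S^as\|>C\|S^bs\|$.*

*Proof.* There is $u:E\to\ell_p^k$ with $\|u\|=1$ and $uT^a\notin\{vT^b:\|v\|\le C\}$. This set is absolutely convex and weak* compact in $\mathcal L(E,\ell_p^k)=(E\otimes_\pi\ell_{p'}^k)'$. Separation and scaling give $y_1,\dots,y_k\in E$ with
$$\Big|\sum_iu_i(T^ay_i)\Big|>C,\qquad\Big\|\sum_iT^by_i\otimes e_i\Big\|_\pi<1.$$
Rescale the terms of a representation of this tensor to write $T^by_i=\sum_jc_{ij}z_j$, where $\mathbf z=(z_j)$ is finite, $\|\mathbf z\|\le1$ and $\|(c_{ij})_{i,j}\|_{p'}<1$. Choose $\beta_i>\|(c_{ij})_j\|_{p'}$ with $\|\beta\|_{p'}\le1$, and put
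$$s=\max_i|\delta_{y_i}|/\beta_i.$$
Hölder's inequality gives $S^bs\le[\mathbf z]$, so $\|S^bs\|\le1$. It also gives
$$\|S^as\|\ge\big\|(u_i(T^ay_i)/\beta_i)_i\big\|_p\ge\Big|\sum_iu_i(T^ay_i)\Big|>C.\qquad∎$$

Glück and Krokor exploit the fact that $K$ normalized functions $|\delta_x|$ have an infimum of norm at least $\frac12\,3^{1-K}$ [2, Lemma 7.3]. We need a version for general seminorms, with a polynomial bound.

**Lemma 6.** *If $s_1,\dots,s_K\in X$ are seminorms of norm one, then $\|s_1\wedge\dots\wedge s_K\|\ge1/(4K^2)$.*

*Proof.* Suppose that $\xi_l\in E'$ and $s_l(\xi_l)=1$ for all $l$. We claim that some $t\in[-1,1]^K$ satisfies
$$s_l\Big(\sum_it_i\xi_i\Big)\ge\frac1{2K}\quad\text{for all }l.\tag{6}$$
Fix all coordinates except $t_l$. By the triangle inequality, the values of $t_l$ violating the $l$-th inequality form a set of diameter at most $1/K$. So a uniformly random $t$ violates that inequality with probability at most $1/(2K)$, and the claim follows.

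If $p=\infty$, we can choose $\|\xi_l\|\le2$, and (6) proves the lemma.

Let $p<\infty$. Choose operators $u^l$ with $\|u^l\|\le2$ and $\|s_l(u^l)\|_p=1$. On a common finite probability space, let $\xi_l$ take the value $u^l_j/s_l(u_j^l)$ with probability $s_l(u^l_j)^p$. Then $s_l(\xi_l)=1$ and $\|\xi_l(x)\|_{L_p}\le2\|x\|$.

At each sample point choose $t$ as in (6), and put $\eta=\sum_lt_l\xi_l$. Then $\|\eta(x)\|_{L_p}\le2K\|x\|$. If $\eta$ takes the values $\eta_j$ with probabilities $\pi_j$, the operator $u=(\pi_j^{1/p}\eta_j)_j$ satisfies $\|u\|\le2K$ and $\|(\bigwedge_ls_l)(u)\|_p\ge1/(2K)$. ∎

The third lemma separates the monomials $S^n$ from one another. It also produces functionals that annihilate the range of $S^n$ whenever a range inclusion fails.

**Lemma 7.** *Let $\Lambda\subset\mathbb N^d$ be finite, let $m\in\Lambda$, and put*
$$\Lambda_0=\{n\in\Lambda:\ T^mE\subset\operatorname{cl}T^nE\}.$$
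*Let $g\in X_+$ and $u:E\to\ell_p^k$ satisfy $\|g(uT^m)\|_p>\gamma>0$. For all $\varepsilon>0$ and $L\ge1$ there are $h_1,\dots,h_L\in X$ and $\phi_1,\dots,\phi_L\in X'$ such that, for all $n\in\Lambda$:*

*(i) $|h_l|\le g$;*

*(ii) $\|\phi_lS^n\|\le\|uT^n\|+\varepsilon$, and $\phi_lS^n=0$ if $n\notin\Lambda_0$;*

*(iii) $\phi_l(S^nh_{l'})=c\gamma$ if $l=l'$ and $T^n=cT^m$ with $c>0$, and $\phi_l(S^nh_{l'})=0$ in all other cases.*

*Proof.* Put $A=(T_1',\dots,T_d')$ and $\Lambda_1=\Lambda\setminus\Lambda_0$. The operator $A^m$ is nonzero and complex linear, so its real rank is at least two.

For $n\in\Lambda_1$, Hahn–Banach gives $z_n\in\ker A^n\setminus\ker A^m$. For $F\subset\Lambda_1$ let $z_F=\sum_{n\in F}z_n$. Scale the $z_n$ so that they are very small and the vectors $A^mz_F$ are pairwise distinct. For $\tau=(l,j,F)$, with $1\le l\le L$ and $1\le j\le k$, put
$$y_\tau=u_{l,j}+z_F,$$
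where $u_{l,j}\in E'$ will be chosen very close to $u_j$.

*Step 1: general position.* We can arrange that all $A^my_\tau$ are nonzero and that the following holds for each $n\in\Lambda$ with $A^n\ne0$:

> The vectors $A^ny_\tau$ and $A^my_{\tau'}$ are linearly independent over $\mathbb R$, unless $\tau=\tau'$ and $A^n\in\mathbb RA^m$.

Each of these finitely many requirements defines an open set of families $(u_{l,j})$. The requirement $A^my_\tau\ne0$ is clearly dense. An independence requirement is dense as soon as it can be satisfied, because a $2\times2$ minor is a polynomial along every real line. We check that it can be satisfied in three cases.

- If $(l,j)\ne(l',j')$, then $y_\tau$ and $y_{\tau'}$ vary independently, and the rank of $A^m$ suffices.
- If $(l,j)=(l',j')$, $A^n\in\mathbb RA^m$ and $F\ne F'$, choose $A^my_{\tau'}$ independent of the nonzero vector $A^m(z_F-z_{F'})$.
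- If $(l,j)=(l',j')$ and $A^n\notin\mathbb RA^m$, take for $u_{l,j}$ a large multiple of a vector $y$ with $A^ny$ and $A^my$ independent.

The vector $y$ in the last case exists. Otherwise $A^ny=c(y)A^my$ with $c(y)\in\mathbb R$ for all $y\notin\ker A^m$. If $A^my$ and $A^m\tilde y$ are independent, additivity gives $c(y)=c(y+\tilde y)=c(\tilde y)$. If they are dependent, compare both with $iy$. So $c$ is constant and $A^n\in\mathbb RA^m$, a contradiction.

*Step 2: the functions.* By Step 1, the vectors $A^my_\tau$ lie on distinct open rays from the origin. If $A^n$ is not a positive multiple of $A^m$, no $A^ny_\tau$ lies on any of these rays.

An element of $X$ can be prescribed arbitrarily, subject to homogeneity, on finitely many distinct rays. Indeed, choose $x_1,\dots,x_M\in E$ that separate the points of their span, and compose $(\delta_{x_1},\dots,\delta_{x_M})$ with a suitable continuous positively homogeneous function on $\mathbb C^M$.

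Choose $h_l\in X$ equal to $(-1)^{|F|}g$ on the ray through $A^my_{(l,j,F)}$, for all $j$ and $F$, and zero on all other rays through the points $A^ny_\tau$. Replacing $h_l$ by $\operatorname{tr}(h_l,g)$ keeps these values and gives (i).

*Step 3: the functionals.* Choose $\beta_j\ge0$ with $\|\beta\|_{p'}\le1$ and $\sum_j\beta_jg(A^mu_j)>\gamma$. Put
$$\phi_l(f)=2^{-|\Lambda_1|}\sum_{F\subset\Lambda_1}(-1)^{|F|}\sum_j\beta_jf(y_{(l,j,F)}).$$
By Hölder's inequality, $\|\phi_lS^n\|\le\max_F\|(y_{(l,j,F)})_j\,T^n\|$. This is at most $\|uT^n\|+\varepsilon$ if the perturbations are small enough. If $n\in\Lambda_1$, the terms of $\phi_lS^n$ indexed by $F$ and $F\cup\{n\}$, with $n\notin F$, cancel because $A^nz_n=0$. This proves (ii).

The vanishing statements in (iii) follow from Step 2. By continuity of $g$, small perturbations also give $\phi_l(S^mh_l)>\gamma$. Multiply $h_l$ by a constant in $(0,1)$ to make this value equal to $\gamma$. Since $T^n=cT^m$ with $c>0$ implies $S^n=cS^m$, (iii) follows. ∎

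## 5. The conditions are sufficient

Fix $\lambda$ satisfying (P). All assertions are compatible with multiplying $T_i$ and $\lambda_i$ by the same positive number. So we may assume that $|\lambda_i|\in\{0,1\}$ for all $i$. Put
$$J=\{i:\lambda_i\ne0\},\qquad\kappa=3d+1.$$
We will use differences of order $\kappa$ of a smooth cut-off to overcome the polynomial loss in Lemma 6.

**A criterion.** Let $W$ be a commuting tuple. Suppose that for all $L\ge1$ and $\eta>0$ there is an $L$-dimensional subspace on which
$$\|(W-\lambda)^\alpha y\|\le\eta\|y\|\quad\text{for all }|\alpha|=\kappa.$$
Then $\lambda\in\sigma_{ap,e}(W)$. Otherwise the map
$$y\mapsto\big((W_{i_1}-\lambda_{i_1})\cdots(W_{i_\kappa}-\lambda_{i_\kappa})y\big)_{i_1,\dots,i_\kappa}$$
would be a composition of upper semi-Fredholm maps. It would then be bounded below on a subspace of finite codimension, which contradicts the hypothesis.

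**Cut-off polynomials.** Fix a smooth function $w\ge0$ on $\mathbb R$, with compact support in $(0,2)$ and $w(1)=1$. For an integer $N\ge\kappa$ put
$$\Lambda=\{0,\dots,3N\}^d,\qquad m=N\mathbf 1_J,\qquad\omega(n)=|\lambda^n|+N^{-\kappa},$$
$$P(z)=\prod_{i\in J}\ \sum_{k=0}^{2N}w(k/N)\,\lambda_i^{N-k}z_i^k.$$
Define $\Lambda_0$ as in Lemma 7, and note that $|\lambda^m|=1$.

For $|\alpha|=\kappa$ write $(z-\lambda)^\alpha P(z)=\sum_{n\in\Lambda}c_{\alpha,n}z^n$. Then, as $N\to\infty$,
$$\sum_{n\in\Lambda}|c_{\alpha,n}|\,\omega(n)=O(N^{d-\kappa}).\tag{7}$$
Indeed, for $i\in J$, multiplication by $z_i-\lambda_i$ takes a first difference of $k\mapsto w(k/N)$, up to unimodular factors. So $c_{\alpha,n}=O(N^{-\kappa})$ if $\alpha$ is supported in $J$. For any other $\alpha$, the coefficients are $O(1)$ and are nonzero only where $\lambda^n=0$, that is, where $\omega(n)=N^{-\kappa}$.

For any $h_l,\phi_l$ furnished by Lemma 7 with these $\Lambda$ and $m$, we have
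$$\phi_l(P(S)h_l)\ge\gamma,\qquad\phi_l(P(S)h_{l'})=0\quad(l\ne l').\tag{8}$$
To see this, write the terms of $P$ as $w_n\lambda^m\lambda^{-n}z^n$, where $n$ is supported in $J$, $w_n\ge0$ and $w_m=1$. By Lemma 7(iii), only terms with $T^n=cT^m$, $c>0$, contribute. For these, (P) gives $\lambda^n=c\lambda^m$, so the contribution is $w_n\gamma$.

**A common construction for (a) and (c).** For (a), assume (D) and put $\Delta=\Lambda$. For (c), assume (D₀) and put $\Delta=\Lambda_0$. In both cases $m\in\Delta$.

For $n\in\Delta$, the relation $T^m\prec_{1/\omega(n)}T^n$ fails, because $|\lambda^m|=1>|\lambda^n|/\omega(n)$. Lemma 5 gives seminorms $s_n\in X$ with $\|S^ms_n\|=1$ and $\|S^ns_n\|\le\omega(n)$. Put $g=\bigwedge_{n\in\Delta}s_n$. Lemma 6, applied to the seminorms $S^ms_n$, gives
$$\|S^mg\|>\gamma:=\frac1{5|\Lambda|^2}.$$
Choose $u$ with $\|u\|\le1$ and $\|g(uT^m)\|_p>\gamma$. Apply Lemma 7 with $\varepsilon=1$ and any $L$. Then
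$$\|\phi_l\|\le2,\qquad\|S^nh_l\|\le\omega(n)\quad(n\in\Delta).\tag{9}$$
By the choice of $\kappa$, we have $N^{d-\kappa}/\gamma=O(1/N)$.

**Proof of (a).** Let $f=\sum_lt_lP(S)h_l$ with $t\in\mathbb C^L$. By (8) and (9), $\|f\|\ge\frac\gamma2\max_l|t_l|$, so these $f$ form an $L$-dimensional space. By (7) and (9), for $|\alpha|=\kappa$,
$$\|(S-\lambda)^\alpha f\|\le O(LN^{d-\kappa})\max_l|t_l|\le O(L/N)\,\|f\|.$$
The criterion gives $\lambda\in\sigma_{ap,e}(S)$. Together with Section 3, this proves (a).

**Proof of (c).** Suppose that $I=\sum_iB_i(S_i-\lambda_i)$ with all $B_i$ in the commutant of $S$. Raising this identity to the power $\kappa$ gives
$$I=\sum_{|\alpha|=\kappa}B_\alpha(S-\lambda)^\alpha,$$
where the $B_\alpha$ lie in the commutant and do not depend on $N$. For $n\in\Lambda\setminus\Lambda_0$, Lemma 7(ii) gives $\phi_1(B_\alpha S^nh_1)=\phi_1(S^nB_\alpha h_1)=0$. Hence (7), (8) and (9) yield
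$$\gamma\le\phi_1(P(S)h_1)\le2\sum_\alpha\|B_\alpha\|\sum_{n\in\Lambda_0}|c_{\alpha,n}|\,\omega(n)=O(\gamma/N).$$
This is impossible for large $N$. So $\lambda\in\sigma_c(S)$, and (c) follows.

**Proof of (b).** Let $\mu$ be as in (Q). The pair $(a,b)=(m,0)$ gives $|\mu^m|\ge1$. For $n\in\Lambda_0$, the pair $(m,n)$ gives $|\mu^n|/|\mu^m|\le|\lambda^n|$. Since $\mu\in\sigma_{ap}(T')$, a rescaled approximate eigenvector $u\in E'$ satisfies
$$\|uT^m\|=1,\qquad\|uT^n\|\le|\lambda^n|+\tfrac12N^{-\kappa}\quad(n\in\Lambda_0).$$
Choose a unit vector $x\in E$ with $|u(T^mx)|>\frac12$. Apply Lemma 7 with $k=1$, $g=|\delta_x|$, $\gamma=\frac12$ and $\varepsilon=\frac12N^{-\kappa}$. Then $\|h_l\|\le1$, and $\|\phi_lS^n\|\le\omega(n)$ for *all* $n\in\Lambda$.

For $\Phi=\sum_lt_l\,\phi_lP(S)$ and $|\alpha|=\kappa$, (8) and (7) give
$$\|\Phi\|\ge\tfrac12\max_l|t_l|,\qquad\|\Phi(S-\lambda)^\alpha\|\le O(LN^{d-\kappa})\max_l|t_l|.$$
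The criterion gives $\lambda\in\sigma_{ap,e}(S')=\sigma_{su,e}(S)$, and (b) follows.

**Proof of (d).** Let $k\ge1$ bound the ascents of the operators $A_i=T_i'$. By commutativity, $\ker A^{2kb}=\ker A^{kb}$ for every $b$.

Suppose that $T^a\prec_CT^b$. Iterating gives $T^{ka}\prec_{C^k}T^{kb}$, and in particular $A^{ka}E'\subset A^{kb}E'$. If $A^{kb}z=0$, write $A^{ka}z=A^{kb}y$. Then $A^{2kb}y=0$, so $A^{ka}z=A^{kb}y=0$. Thus $\ker A^{kb}\subset\ker A^{ka}$, which means $T^{ka}E\subset\operatorname{cl}T^{kb}E$.

Condition (D₀) therefore gives $|\lambda^a|^k\le C^k|\lambda^b|^k$. So (D₀) implies (D), and (d) follows from (a), (c) and (1). This completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 2.** Both $\sigma_{ap}(T)$ and $\sigma_{su}(T)$ contain $\partial\sigma(T)$, so both meet $\mathbb T$. In particular $T^a\prec_CT^b$ forces $C\ge1$. Comparing spectral radii shows that $T^a=cT^b$ with $c\ge0$ forces $c=1$. If such an identity holds with $a\ne b$, then a positive power of $T$ is a projection. So (P) is vacuous in (a)–(c).

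(a) The inclusion $T^aE\subset\operatorname{cl}T^bE$ always holds for $a\ge b$, and the corresponding inequalities in (Q) amount to $|\lambda|\le|\mu|$. It holds for some $a<b$ exactly when $T'$ has finite ascent. For infinite ascent we therefore get $\mathbb D$.

For finite ascent and $\lambda\ne0$, the inequalities amount to $|\lambda|=|\mu|$. The point $\lambda=0$ satisfies (Q) if $0\in\sigma_{su}(T)$, with $\mu=0$. If $T$ is surjective, the pair $(a,b)=(0,1)$ excludes it.

(b) Put $Z=\mathcal L(E,\ell_p)$ and $R=R_p$. In the definition of $\prec_C$ we may replace $\ell_p^k$ by $\ell_p$: truncate $u$, and take a coordinatewise weak* cluster point of the resulting operators $v$. By the open mapping theorem, $T^a\prec_CT^b$ holds for some $C$ exactly when $R^aZ\subset R^bZ$.

We have $T^a\prec_{\|T^a\|}I$, and always $C\ge1$. So the inequalities in (D) with $a\ge b$ amount to $|\lambda|\le1$. If $R$ has infinite descent there are no others, and we get $\mathbb D$.

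Suppose the descent is finite, and let $a$ be at least the descent. Then $R$ induces a surjection $\tilde R$ on $Z/\ker R^a$. Since $R$ is nilpotent on $\ker R^a$, we have $\sigma_{su}(\tilde R)=\sigma_{su}(R)\setminus\{0\}$. Let $k_n$ be the supremum of the radii of balls about $0$ contained in the image of the unit ball under $\tilde R^n$. Then
$$\inf\{C:\ T^a\prec_CT^{a+n}\}=1/k_n.$$
The sequence $(k_n)$ is supermultiplicative, and the Makai–Zemánek formula [4] gives
$$\sup_nk_n^{1/n}=\lim_nk_n^{1/n}=\operatorname{dist}(0,\sigma_{su}(\tilde R)).$$
The relation $\prec_C$ persists when both exponents are increased by the same amount. So, for $\lambda\ne0$, the inequalities with $a<b$ amount to $|\lambda|\ge\operatorname{dist}(0,\sigma_{su}(R)\setminus\{0\})$. Finally, $\lambda=0$ violates (D) exactly when $I\prec_CT^b$ for some $C$ and some $b>0$, that is, when $R$ is surjective.

If $p=\infty$ or $E$ is a Hilbert space, every operator from a subspace of $E$ into $\ell_p$ extends to $E$ with the same norm. Then $R$ and $T'$ have the same descent, and $\sigma_{su}(R)=\sigma_{ap}(T)=\sigma_{su}(T')$.

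(c) The operator $T'$ is a direct summand of $R$. Hence
$$\partial\sigma(T)\subset\sigma_{su}(T')\subset\sigma_{su}(R)\subset\sigma(T).$$
If $0$ is a regular point or a pole, then $T$ is the direct sum of a nilpotent and an invertible operator. So $T'$ has finite ascent and $R$ has finite descent, and the union of the sets in (a) and (b) is $\operatorname{ann}\sigma(T)$.

Conversely, these two finiteness conditions imply that $T'$ has finite ascent and finite descent. Then $0$ is a regular point or a pole for $T'$, hence for $T$. So in every other case (a) or (b) gives $\mathbb D$.

Now suppose that a positive power of $T$ is a projection. Then $T$ is the direct sum of a nilpotent operator and an operator of finite order $k$, and $\sigma(T)\setminus\{0\}$ generates the group of $k$-th roots of unity. For $\lambda\ne0$, (P) means $\lambda^k=1$. Such a $\lambda$ satisfies (D) because $C\ge1$, and it satisfies (Q) with $|\mu|=1$. If $T$ is invertible, (P) excludes $\lambda=0$. Otherwise $0$ is an eigenvalue of both $T$ and $T'$, and it satisfies (P), (D) and (Q).

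The Fredholm assertions restate Theorem 1(a) and (b). ∎

**Proof of Corollary 3.** All range inclusions hold, so (Q) says that $|\lambda|\in|\sigma_{su}(T)|$.

The relation $T^a\prec_CT^b$ means $\|T^{a-b}\|\le C$. By the spectral radius formula and Taylor's spectral mapping theorem [10], (D) says that all $\lambda_i$ are nonzero and
$$|\lambda^n|\le r(T^n)=\max_{\mu\in\sigma_{\rm Tay}(T)}|\mu^n|\qquad(n\in\mathbb Z^d).$$
Since rational directions are dense, this says that $\log|\lambda|\in\operatorname{conv}\log|\sigma_{\rm Tay}(T)|$.

Under either (Q) or (D), an identity $T^n=cI$ with $c>0$ already gives $|\lambda^n|=c$. So (P) says exactly that $\lambda/|\lambda|\in G$. Now apply Theorem 1(a), (b) and (d). ∎

## 7. Examples

The following Hilbert space operators appear in [2, Examples 10.6], where each is shown to have $\sigma(\overline T)=\mathbb D$. Corollary 2 distinguishes them, for every $p$.

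| $T$ | $\sigma_{ap}(\overline T)$ | $\sigma_{su}(\overline T)$ |
|---|---|---|
| $1\oplus{}$Volterra operator | $\mathbb D$ | $\{0\}\cup\mathbb T$ |
| $\operatorname{diag}(1,\frac12,\frac13,\dots)$ | $\mathbb D$ | $\{0\}\cup\bigcup_{n\ge1}\frac1n\mathbb T$ |
| $1\oplus\frac12\,$(unilateral shift) | $[\frac12,1]\,\mathbb T$ | $\mathbb D$ |

In the first two rows, $\lambda-\overline T$ is surjective but not Fredholm for every $\lambda\in\mathbb D\setminus\sigma_{su}(\overline T)$. Each such $\lambda$ is therefore an eigenvalue of infinite multiplicity.

**Dependence on $p$.** Let $E$ be the $c_0$-sum of spaces $E_n$, $n\in\mathbb Z$, where $E_n=\ell_1$ for $n<0$ and $E_n=C[0,1]$ for $n\ge0$. Let $T$ be the right shift, using an isometric embedding $j:\ell_1\to C[0,1]$ from $E_{-1}$ to $E_0$. Then $T$ is an isometry and no positive power of $T$ is a projection. So $\sigma_{ap}(\overline T)=\mathbb T$ for $p=\infty$.

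For $p=1$, let $u:E\to\ell_1$ be the coordinate map onto $E_{-1}$. An identity $uT^a=vT^{a+1}$, restricted to $E_{-1-a}$, would give a bounded left inverse of $j$. None exists, because every operator $C[0,1]\to\ell_1$ is weakly compact [3, Chapter 5]. So $R_1$ has infinite descent, and $\sigma_{ap}(\overline T)=\mathbb D$ for $p=1$.

## References

1. D. de Hevia and P. Tradacete, *Free complex Banach lattices*, J. Funct. Anal. 284 (2023); arXiv:2207.08090.
2. J. Glück and P. Krokor, *The spectrum of operator extensions to free Banach lattices*, arXiv:2608.11437 (2026).
3. F. Albiac and N. J. Kalton, *Topics in Banach Space Theory*, Springer, 2006.
4. E. Makai Jr. and J. Zemánek, *The surjectivity radius, packing numbers and boundedness below of linear operators*, Integral Equations Operator Theory 6 (1983), 372–384.
5. T. Oikhberg, M. A. Taylor, P. Tradacete and V. G. Troitsky, *Free Banach lattices*, arXiv:2210.00614.
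6. R. E. Pariente-Martín and P. Tradacete, *Order continuity of induced homomorphisms between free Banach lattices*, arXiv:2611.00451 (2026).
7. G. Pisier, *Complex interpolation and regular operators between Banach lattices*, Arch. Math. 62 (1994), 261–269.
8. Z. Słodkowski and W. Żelazko, *On joint spectra of commuting families of operators*, Studia Math. 50 (1974), 127–148.
9. J. L. Taylor, *A joint spectrum for several commuting operators*, J. Funct. Anal. 6 (1970), 172–191.
10. J. L. Taylor, *The analytic-functional calculus for several commuting operators*, Acta Math. 125 (1970), 1–38.
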